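# Extreme Type-II Superconductors in a Magnetic Field: Absence of a Vortex Loop Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tešanović proposed that the vortex line liquid of an extreme type-II superconductor ends at a temperature $T_\Phi(H)$. Above it, thermally generated infinite vortex paths would run in all directions and the field-induced lines would lose their tension. We prove that no such expansion occurs in the three-dimensional uniformly frustrated XY and Villain models when crossings are resolved at random, as he prescribed. At every temperature and every nonzero field, all infinite lines are statistically identical and advance along the field at a common nonzero speed. Their density is exactly the flux density. For the Villain model at high temperature we prove more. Loop sizes have exponential tails, antiparallel and transverse windings are exponentially improbable, and the field-induced lines wander at most diffusively.

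## I. Introduction

Do thermal vortex loops grow to infinite size in a magnetic field, as they do in zero field? Can infinite thermal paths coexist with the lines induced by the field? Is there a temperature above which the system ceases to be a liquid of directed lines?

Tešanović [1,2] answered all three questions in the affirmative. He separated the $N_\Phi$ field-induced lines from the remaining vortices, and described the latter by an order parameter $\Phi$ coupled to a fictitious gauge field. In Sec. V of Ref. [2] he gave geometric criteria for the two resulting phases:

- Below $T_\Phi(H)$, only the field-induced lines traverse the sample. Their transverse displacement obeys $\langle r_\perp^2\rangle\sim L$, as in Nelson's line liquid [3].
- Above $T_\Phi(H)$, a finite fraction of all vortex segments belongs to additional infinite paths. These include antivortex lines and transverse "tachyons", and $r_\perp\sim L$.

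The evidence since then has been numerical and conflicting. Nguyen and Sudbø [4] reported a transition inside the liquid. Olsson and Teitel [5] found that the outcome depends on how lines are traced. With random reconnection, transverse windings became rarer as the sample grew, at all temperatures they studied. A rule that searches for transverse paths gave a percolation threshold, but no signal in the specific heat. Even in zero field, vortex percolation need not coincide with the thermodynamic transition [6], and it has a field theory of its own [7]. We know of no earlier proof that decides the matter at finite field.

We obtain three results. First, in Sec. III, we show that in infinite volume the field-induced lines are the only infinite lines, at every temperature. Second, in Sec. IV, we show that in a large finite sample the additional long paths contain a vanishing fraction of the segments, and that $r_\perp=o(L)$. Third, in Sec. V, we establish the quantitative criteria for $\Phi$-order in the Villain model at all sufficiently high temperatures, where Ref. [2] predicts their failure. Judged by the loop expansion that defines it, therefore, $T_\Phi(H)=\infty$.

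These results concern the geometry of lines in lattice models. We do not compute $\langle\Phi\Phi^*\rangle$ or prove that the free energy of the liquid is analytic. Nonlocal tracing rules are not covered, and the quantitative bounds are proved only at high temperature.

Section III combines the ergodic theorem with local surgery, in the spirit of Lyons and Schramm [8]. Asymptotic directions of stationary lattice trajectories were studied in Ref. [9]. Section V uses a variant of the BEST theorem on Eulerian circuits [10], the exponential weights of Davies [11], and the stream-function bound on turbulent diffusion [12].

## II. From the phase model to vortex lines

Phases $\theta$ live on the sites of the cubic lattice. A fixed vector potential carries $f>0$ flux quanta through each horizontal plaquette and none through the vertical ones. Let $\bar u_b\in(-\pi,\pi]$ be the gauge-invariant phase difference on the bond $b$.

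In the XY model, $u_b=\bar u_b$ and the weight is $\prod_b e^{(J_b/T)\cos u_b}$. In the Villain model, $u_b=\bar u_b+2\pi k_b$ with $k_b\in\mathbb Z$, and the weight is $\prod_b e^{-J_bu_b^2/2T}$. The couplings $J_b>0$ depend only on the direction of $b$. The vorticity

$$m=f\hat z+\frac1{2\pi}\,\mathrm{curl}\,u \tag{1}$$

is an integer on each plaquette and has no divergence.

Through each plaquette $p$ we draw $|m_p|$ oriented *segments*, joining the two adjacent cubes. In each cube, independently, the incoming segments are paired with the outgoing ones uniformly at random. This produces the *lines*. A *cluster* is a connected set of segments, regardless of pairings. Distances are taken in the maximum norm, and $B_n(x)$ is the set of cubes within distance $n$ of $x$.

We work on the torus of side $L$, with $N_\Phi=fL^2$ an integer, or in an infinite-volume Gibbs state of the variables $u$. Three properties will be used.

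**i) Finite energy.** Fix a box $\Lambda$ of cubes. Rotate the phases at the sites whose eight cubes all lie in $\Lambda$, keeping $k$ fixed, and choose new pairings in $\Lambda$. This changes no segment outside $\Lambda$ or on its surface. Given everything else, these variables have a positive density. Hence any almost sure property survives almost every such modification.

**ii) Conditional independence.** In the Villain model the $k_b$ are independent given $\theta$. Uniformly in $\theta$, $u_b$ has Gaussian tails on the scale $\max(1,\sqrt T)$. For $T\ge1$, each value of $k_b$ has probability at most $C/\sqrt T$. By the law of large numbers, the density of segments is at most a constant $\rho_{\max}(T,f)$ in every translation-invariant state. For the XY model such a bound is immediate.

**iii) Limits.** Average the torus measure over translations. A subsequence converges locally to a translation-invariant Gibbs state, because the marginal weight of $\bar u_b$ is continuous and periodic. The lines converge locally too, since $\bar u_b=\pi$ has probability zero.

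## III. One species of infinite line

**Theorem 1.** *Let $T>0$ and $f>0$. In any translation-invariant Gibbs state of either model, the following hold almost surely.*

*(a) Infinite lines exist. Every local pattern of segments and pairings has a limiting frequency along each of them. The frequency is the same in both directions and for all infinite lines.*

*(b) On every infinite line, the displacement $X_n$ after $n$ steps satisfies*

$$\lim_{n\to\pm\infty}\frac{X_n}{n}=\frac{f}{\rho_\infty}\,\hat z , \tag{2}$$

*where $\rho_\infty\le\rho_{\max}$ is the number of segments per cube that lie on infinite lines.*

*(c) Each infinite line crosses each horizontal plane finitely often, with net crossing number $+1$. There are $f$ infinite lines per unit area.*

Thus there is no infinite antivortex line and no tachyon. The reason is that two lines with different velocities could be reconnected into one line whose past and future velocities differ, and stationarity forbids this. To bring two lines into contact we need a lemma.

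**Lemma 1.** *Let $\Lambda$ be a box with all sides at least two. Let $\Lambda'$ be obtained by deleting one boundary layer in each coordinate direction. For almost every configuration, a set of rotations in i) of positive measure puts all cubes of $\Lambda'$ in one cluster.*

*Proof.* Orient the axes so that the upper layers are deleted. Join each cube $c\in\Lambda'$, except the top corner, to a neighbor $c+e_\mu\in\Lambda'$. This gives a spanning tree. Let $p(c)$ be the plaquette between the two cubes. The site $s(c)=c+(\tfrac12,\tfrac12,\tfrac12)$ may be rotated, and it is the unique corner of $p(c)$ with the largest coordinate sum.

Choose the phases in order of increasing coordinate sum. As the phase at $s(c)$ goes round the circle, the two bonds of $p(c)$ at that site each pass through $\pi$ once. They change $m_{p(c)}$ by $+1$ and $-1$. By i), almost surely they do so at different angles. So $m_{p(c)}$ takes two distinct values, each on an arc, and is nonzero on at least one of the arcs. Later choices do not affect $p(c)$. By Fubini's theorem, all edges of the tree are occupied on a set of positive measure. ∎

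*Proof of Theorem 1.* Consider the configuration as seen from a typical segment. Passing to the next segment is a bijection that commutes with translations, so it preserves this measure. By Birkhoff's theorem, every line has forward and backward pattern frequencies, and the two agree. We call this list of frequencies the *type* of the line. It determines the velocity $v$. A tail of an infinite line leaves every bounded set, so its type is unaffected by local modifications.

Let $\mathcal I$ be the $\sigma$-field of translation-invariant events. The mean of $u_b$ given $\mathcal I$ depends only on the direction of $b$, so the curl in (1) has mean zero. Birkhoff averaging preserves means, and therefore

$$\mathbb E\Big[\sum_{a\text{ leaving the cube }0}v(a)\,\Big|\,\mathcal I\Big]=f\hat z . \tag{3}$$

Closed loops have $v=0$. Hence almost surely some infinite line $\gamma_1$ has $v_z>0$.

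Next, infinite lines in the same cluster have the same type. Indeed, there are only countably many re-pairings of finitely many cubes. By i), past and future types agree on every line after any one of them. If two infinite lines share a cube, exchanging their continuations joins the past of one to the future of the other, so their types agree. In general they are linked by a finite chain of lines. A closed loop in the chain can be spliced into the preceding line without changing its tails.

Now let $\gamma_2$ be any infinite line. Take a horizontal slab of at least two layers that meets $\gamma_2$. The line $\gamma_1$ visits only finitely many cubes of this slab. Choose a box $\Lambda$ of the same height that meets $\gamma_2$ and contains all these cubes away from its lateral faces. Then $\gamma_1$ first enters $\Lambda$ through the bottom and last leaves it through the top.

Let $c$ be the last cube of $\gamma_2$ in $\Lambda$, and delete three boundary layers that do not contain $c$. The remainder $\Lambda'$ contains $c$, and also either the first or the last cube of $\gamma_1$ in $\Lambda$. By Lemma 1, a set of modifications of positive measure puts a tail of $\gamma_1$ and a tail of $\gamma_2$ in one cluster. By i) and the previous paragraph, their types agree. Only countably many boxes are involved, so (a) follows.

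The common velocity is $\mathcal I$-measurable, and (3) becomes $\rho_\infty v=f\hat z$. This is (b), which implies the first sentence of (c). Finally, assign the signed crossings of a plane by each line to that line's first crossing. Closed loops contribute $0$ and infinite lines contribute $1$. The mean flux is $f$, so the density of infinite lines is $f$. ∎

Part (a) shows that no local statistic can divide the infinite lines into a field-induced and a thermal species.

## IV. Windings in a finite sample

On the torus all lines are closed. We may also cut them at a horizontal plane, as one does to identify the $N_\Phi$ field-induced lines. The following applies to both conventions.

Let $|\gamma|$ be the length of a line and $\Delta(\gamma)$ the sum of its steps. Call $\gamma$ *long* if $|\gamma|\ge K_L$, where $K_L\le\sqrt L$ tends to infinity arbitrarily slowly. Put $v_0=f/2\rho_{\max}$.

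**Theorem 2.** *In either model, for all $T>0$ and $f>0$,*

$$\mathbb E\sum_{\gamma\ \mathrm{long}}\Big[\,|\Delta_\perp(\gamma)|+\big(v_0|\gamma|-\Delta_z(\gamma)\big)_+\Big]=o(L^3). \tag{4}$$

*Proof.* It suffices to consider a subsequence converging as in iii). Fix $\epsilon>0$. Call a segment *errant* if the next $n$ steps of its uncut line rise by less than $v_0n$ or move sideways by more than $\epsilon n$. By (2), we can choose $n$ so that, in the limit state, errant segments on infinite lines have mean density below $\epsilon$.

Being errant and lying on a line of length at least $K$ is a local property. Let $L\to\infty$ and then $K\to\infty$. It follows that the expected number of errant segments on long lines is eventually below $2\epsilon L^3$.

For a closed line, $\Delta(\gamma)$ is $1/n$ times the sum of the $n$-step displacements from all its segments. A line with $i$ errant segments therefore satisfies

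$$|\Delta_\perp|\le\epsilon|\gamma|+i,\qquad \Delta_z\ge v_0|\gamma|-2i .$$

A cut line has a further error $O(n)$, and the expected number of cut lines is $O(L^2)$. Sum over lines and let $\epsilon\to0$. ∎

Equation (4) rules out the state predicted above $T_\Phi$ in three ways.

1. Designate any $N_\Phi$ bottom-to-top lines as field-induced. The remaining lines, which are the vortices of $\Phi$, have $\sum\Delta_z=0$, and the short ones have $\Delta_z=0$. So the long ones have expected total length $o(L^3)$.
2. For any $\epsilon>0$, the long lines with $|\Delta_\perp|\ge\epsilon\Delta_z$ have expected total length $o(L^3)$. These include all antivortex and transverse windings.
3. The mean transverse displacement of a field-induced line is $o(L)$.

## V. Loop size, line diffusion and the normal state

Cut the torus at a horizontal plane. Let $r_\perp$ be the horizontal distance, on the torus, between the ends of a line. Let $\langle r_\perp^2\rangle$ be the expected sum of $r_\perp^2$ over bottom-to-top lines, divided by $N_\Phi$.

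**Theorem 3.** *Consider the Villain model with $f>0$. There is a finite $T_0$ such that, for each $T\ge T_0$, the following hold with constants $C,c>0$.*

*(a) The probability that some line through a cube $x$ next leaves $B_n(x)$ at a height less than $n/2$ above $x$ is at most $Ce^{-cn}$. So is the probability that $x$ lies on a contractible loop of diameter at least $n$. This holds in any Gibbs state, and on the torus for $n\le L/10$.*

*(b) With probability at least $1-Ce^{-cL}$, every noncontractible line has $\Delta_z>0$, and exactly $N_\Phi$ lines traverse the cut torus, all upward.*

*(c) $\langle r_\perp^2\rangle\le CL$.*

Part (a) gives thermal loops a finite mean size. Part (b) shows that, in this regime, the transverse percolation probability of Ref. [5] is exponentially small under random tracing. Part (c) bounds the diffusion constant of the field-induced lines, so their tension is positive. We have not tried to optimize $T_0$.

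The difficulty is that a line never reuses a segment, so it is not a Markov process. An exact identity gets around this.

A *network* is a finite set of nodes and oriented segments $a$, with tails $a^-$ and heads $a^+$, in which each node has equally many incoming and outgoing segments. An *entry* is a segment with no tail, and an *exit* is one with no head. *Cutting* a segment replaces it by an exit and an entry. Pair the segments uniformly at each node. The *open part* $U$ consists of the segments that do not lie on closed loops. The *walk on $U$* leaves each node along a uniformly chosen outgoing segment of $U$, until it exits.

**Lemma 2.** *Given $U$, the probability that the line from an entry $s$ contains a segment $a$ equals the expected number of traversals of $a$ by the walk on $U$ started at $s$. The same holds after initial portions of lines have been revealed, with $U$ replaced by its unexplored part.*

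*Proof.* Given $U$, the pairing on $U$ is uniform among those without closed loops. For an unrestricted uniform pairing on $U$, let $\Pi_{ab}=1$ if $b$ follows $a$, and $0$ otherwise. Then $\bar\Pi=\mathbb E\Pi$ is the transition matrix of the walk.

The matrix $\Pi$ consists of independent permutation blocks, one for each node. A minor of order at least two of such a block has mean zero, as one sees by exchanging two rows. The same minor of the mean block vanishes because that block has rank one. Hence every minor of $\Pi$ has as its mean the corresponding minor of $\bar\Pi$, and

$$\mathbb E\det(1-\Pi)=\det(1-\bar\Pi),\qquad \mathbb E\,\mathrm{adj}(1-\Pi)=\mathrm{adj}(1-\bar\Pi).$$

A closed loop gives a singular diagonal block of $1-\Pi$ that does not contain $s$. In that case $\det(1-\Pi)$ and $\mathrm{adj}(1-\Pi)_{sa}$ both vanish. Without closed loops, the determinant is $1$, and the adjugate entry is the indicator that $a$ lies on the line from $s$. The conditional probability is therefore $(1-\bar\Pi)^{-1}_{sa}$, as claimed.

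After an exploration, delete the used segments and regard the current one as an entry. The remaining pairing is again uniform among those without closed loops. ∎

For a function $g$ on the nodes of a network $V$, set $g=0$ at missing ends and define

$$\mathcal Lg(y)=\sum_{a^-=y}[g(a^-)-g(a^+)],\qquad \mathcal E_V(g)=\sum_{a\in V}[g(a^+)-g(a^-)]^2 .$$

The balance of segments at each node gives

$$\sum_y g\,\mathcal Lg=\tfrac12\mathcal E_V(g). \tag{5}$$

Appendix A uses Lemma 2 twice in a single large box. It first shows that closed loops remove few segments, and then that the flux (1) drives all other lines upward. Appendix B passes to arbitrary scales.

## Appendix A: One box at high temperature

We condition on $\theta$, and all estimates are uniform in $\theta$. Put

$$d=\sqrt T,\qquad \eta=\tfrac1{100},\qquad N=\lceil d^{1+9\eta}\rceil,\qquad M=d^{3\eta}.$$

Constants in this appendix do not depend on $d$. An event is *likely* if its probability tends to one as $d\to\infty$. We consider the network in $\Lambda=B_{AN}(0)$, for a fixed $A\ge1$, and call $B_{N/10}(0)$ its *core*.

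**Proposition.** *For $A=1$ it is likely that, after any visit of any line to the core, the line's next exit from $\Lambda$, if there is one, is through the top face.*

### 1. Holes

Call a cube of $\Lambda$ *defective* if one of its faces has $|m_p|<d^{1-\eta}$. Cubes with no common corner are independent. By ii), any $k$ given cubes are all defective with probability at most $(Cd^{-\eta})^{k/27}$.

It is therefore likely that corner-connected components of defective cubes have bounded size. It is also likely that $|u_b|\le d^{1+\eta}$ throughout $\Lambda$. We assume both from now on. Then $\Lambda$ has at most $d^4$ cubes and $d^5$ segments.

A *hole* is a maximal set consisting of a defective component and everything it encloses. All other cubes of $\mathbb Z^3$ are *free*. The *rim* of a hole consists of the outside cubes that share a corner with it. These cubes are free, and the rim is connected through faces, by Kesten's lemma on outer boundaries [13].

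Call a network $V$ *dense* if it retains at least half the segments on each face of each free cube of $\Lambda$. A cut segment counts if both its halves are retained. Let $g$ vanish outside $\Lambda$. Replace $g$ in each hole by its value at one rim cube, and apply the Sobolev inequality on $\mathbb Z^3$. For dense $V$ this gives

$$\Big(\sum_{\rm free}g^6\Big)^{1/3}\le C\sum_{\text{free neighbors}}(\nabla g)^2\le Cd^{\eta-1}\mathcal E_V(g). \tag{A1}$$

### 2. The Green function

Let $V$ be a dense open part, or a dense unexplored part of one. Fix a segment leaving a free cube $x$, and let $G(y)$ be the expected number of its traversals by the walk from $y$. Then $\mathcal LG=\delta_x$.

For $t>0$, put $g=\min(G,t)$ and $r=G-g$. Since $gr=tr$ and $g\le t$,

$$\sum g\,\mathcal Lr\ge t\sum_a[r(a^-)-r(a^+)]=0 .$$

By (5), $\frac12\mathcal E_V(g)\le g(x)\le t$. By (A1), at most $C(d^{\eta-1}/t)^3$ free cubes have $G\ge t$.

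By the maximum principle, the set $\{G\ge G(y)\}$ contains a path from $y$ to $x$ whenever $G(y)>0$. That path has at least $c(1+|x-y|)$ free cubes. Hence

$$G(y)\le Cd^{\eta-1}(1+|x-y|)^{-1/3}. \tag{A2}$$

By Lemma 2, a line being explored in a dense network makes, on average, at most $\kappa=Cd^{2\eta}$ further visits to $x$.

### 3. Closed loops are scarce

Cut all internal segments. Then rejoin them one at a time in a fixed order, keeping the same pairings. Each step closes at most one loop. Let $\ell_j(x)$ count the visits of closed loops to $x$ at stage $j$. Let $\ell_j^*$ be its maximum over free cubes, so that $\ell_0^*=0$. We show that $\ell^*_j$ can neither jump past $M$ nor creep past it.

*Jumps.* Suppose $\ell^*_{j-1}\le M$, a condition that depends only on the open part at stage $j-1$. Explore the line issuing from the segment about to be rejoined. Stop if it visits some free cube more than $M$ times. Until then the unexplored network is dense.

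By Markov's inequality, each further batch of $\lceil2\kappa\rceil$ visits to a given free cube has conditional probability at most $1/2$. So the probability that $\ell^*_{j-1}\le M$ and $\ell_j^*>2M$ is at most $d^4e^{-cd^\eta}$.

*Creeping.* At stage $j$, cut $J=10/\eta$ given segments leaving a free cube $x$. Explore the $J$ new lines in turn. Suppose that $\ell_j^*\le2M$ and that all $J$ segments lay on closed loops. Then each new line ends at a new exit. Moreover, each unexplored network contains the open part of stage $j$, and so is dense.

By Lemma 2 and (A2), this event has probability at most $(CJd^{\eta-1})^J$. Summing over the choice of segments gives

$$\mathbb E\Big[\binom{\ell_j(x)}{J};\ \ell_j^*\le2M\Big]\le Cd^{2\eta J}.$$

Thus $\mathbb P(\ell_j^*\le 2M,\ \ell_j(x)>M)\le Cd^{-\eta J}=Cd^{-10}$.

Summing both estimates over $j$ and $x$ shows that it is likely that $\ell^*\le M$ at the final stage.

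*Large loops.* Cut one segment leaving a free cube $x$, and explore its line until it reaches distance $d/2$ from $x$. If the segment lay on a closed loop and $\ell^*\le M$, the unexplored network is again dense. By (A2), the chance of then returning to the cut is at most $Cd^{\eta-1-1/3}$. Sum over segments and use Markov's inequality. It is likely that loops of diameter at least $d$ make at most $N^3d^{3\eta-1/3}$ visits to free cubes.

Call an open part $U$ *regular* if $m-U$ can be split into self-avoiding cycles that obey these two bounds on visits. Call the box *regular* if its open part is regular and the assumptions of Sec. A.1 hold. We have shown that the box is likely to be regular.

### 4. The walk leaves through the top

Take $A=1$ and a regular $U$. Fix a face of $\Lambda$ with outward normal $\nu\ne\hat z$. Let $\phi(y)$ be the probability that the walk from $y$ exits through that face. Outside $\Lambda$, give $\phi$ its exit values: $1$ across that face and $0$ elsewhere. At hole cubes not visited by $U$, give it the value at a rim cube. Set

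$$\mathbf n=\tfrac12\hat z-\nu,\qquad \lambda=d^{-1-8\eta},\qquad \psi(y)=e^{\lambda(\mathbf n\cdot y+N/2)} .$$

Then $\psi\le1$ on the chosen face and $\psi\ge e^{\lambda N/3}$ in the core. Let $w=\psi\phi$ in $\Lambda$ and $w=0$ outside. Write $W=\|w\|_2$ and $D=\|\nabla w\|_2$ for the norms on the whole lattice.

Let $\zeta_a$ be the increment of $\mathbf n\cdot y$ along $a$. Multiply the harmonic equation for $\phi$ by $\psi^2\phi$, sum, and use (5). Each exit through the chosen face contributes an error of at most one, so

$$\tfrac12\mathcal E_U(w)+\sum_{a\in U}(1-e^{-\lambda\zeta_a})\,w(a^-)w(a^+)\le d^5 . \tag{A3}$$

In a hole, $\phi$ lies between its extreme values on the rim. Across a hole, $\psi$ varies by a factor $1+O(\lambda)$. Together with the second inequality of (A1), this gives

$$D^2\le Cd^{\eta-1}\mathcal E_U(w)+C\lambda^2W^2+CN^2. \tag{A4}$$

For a flow $V$, write $F(V)=\sum_{a\in V}\zeta_aw(a^-)w(a^+)$, which is linear in $V$. The sum in (A3) is at least $\lambda F(U)-C\lambda^2d^{1+\eta}W^2$. By (1), $U$ equals $f\hat z+\mathrm{curl}\,u/2\pi$ minus the cycles. We estimate these contributions in turn.

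*The field.* Since $n_z\ge\frac12$, we have $F(f\hat z)\ge\frac f2(W^2-D^2)$.

*The curl.* Around any closed path, $\sum\zeta_a=0$, so a constant may be subtracted from $w(a^-)w(a^+)$. The flow $\mathrm{curl}\,u$ is a sum of elementary square loops with weights $u_b$. Hence $|F(\mathrm{curl}\,u)|\le Cd^{1+\eta}WD$.

*Small cycles.* Consider cycles of diameter at most $t$ that together visit each cube at most $\mu$ times. Tile space by boxes of side $t$, and assign each cycle to a box that it meets. On that cycle, subtract the mean of $w^2$ over the tripled box. The $L^1$ Poincaré inequality bounds the total contribution by

$$C\mu\big(t\|\nabla(w^2)\|_1+WD\big)\le C\mu t\,WD .$$

Cycles inside a single hole have $t\le C$ and $\mu\le Cd^{1+\eta}$. Any other cycle that meets a hole also meets its rim, so the other cycles have $\mu\le CM$. Thus all cycles of diameter below $d$ contribute at most $Cd^{1+3\eta}WD$.

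*Large cycles.* Let $\ell(y)$ count their visits to $y$. Then $\ell\le CM$ and $\sum\ell\le CN^3d^{3\eta-1/3}$. By the Hölder and Sobolev inequalities, they contribute at most

$$C\sum\ell w^2\le C\|\ell\|_{3/2}\|w\|_6^2\le CN^2d^{3\eta-2/9}D^2 .$$

Inserting these bounds and (A4) into (A3), we find

$$cd^{1-\eta}D^2+\tfrac12f\lambda W^2\le C\lambda d^{1+3\eta}WD+C\lambda^2d^{1+\eta}W^2+C\lambda N^2d^{3\eta-2/9}D^2+Cd^5 .$$

For large $d$, the first three terms on the right are absorbed on the left, because

$$\lambda d^{1+7\eta}=d^{-\eta}\to0,\qquad \lambda N^2d^{3\eta-2/9}=O(d^{1+13\eta-2/9})=o(d^{1-\eta}).$$

Hence $W^2\le d^7$, and $\phi\le d^{7/2}e^{-d^\eta/3}$ in the core.

Finally, cut a segment $a$ whose head is in the core. If $a$ was open, the new open part is $U$ with $a$ cut. The walk on it is the walk on $U$, stopped at $a$. By Lemma 2, the probability that $U$ is regular and that the line from $a$ exits through the chosen face is at most $d^{7/2}e^{-d^\eta/3}$. Summing over the five faces and at most $d^5$ segments proves the Proposition. ∎

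## Appendix B: From boxes to lines

### 1. Proof of Theorem 3(a,b)

Take a coarse grid whose spacings lie between $N/10$ and $N/9$. Call a grid point $x$ *bad* if the conclusion of the Proposition fails in $B_N(x)$. Given $\theta$, these events have a finite range of dependence on the grid. Their probability is at most $\delta$, where $\delta\to0$ as $T\to\infty$.

Follow a line, starting from the nearest grid point $x_0$. When it leaves $B_N(x_i)$, let $x_{i+1}$ be the grid point nearest to its position. Each coarse step has length at most $1.1N$. A step from a point that is not bad rises by at least $0.9N$.

Suppose the line leaves $B_n(x)$ at a height less than $n/2$ above $x$. Erase the loops of its coarse path. This leaves a self-avoiding path of $k\ge(n-2N)/1.1N$ steps. If $b$ of its points are bad, then

$$0.9Nk-2Nb\le n/2+2N\le0.55Nk+3N ,$$

so $b\ge k/6-2$. There are at most $C^k$ such paths, and each has this many bad points with probability at most $2^k\delta^{c(k-12)}$. For small $\delta$, the sum over $k$ is at most $Ce^{-cn}$.

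Applying this bound at the highest cube of a contractible loop, and summing over the position of that cube, completes (a).

For (b), take $n=\lfloor L/10\rfloor$ and sum over all cubes. Outside an event of probability $Ce^{-cL}$, every line rises by at least $n/2$ at each successive exit from a box of radius $n$. So every noncontractible line has $\Delta_z>0$, and no line ever descends by more than $n$. No line runs from top to bottom, and conservation of flux leaves exactly $N_\Phi$ running from bottom to top.

### 2. Connectivity of the open part

Let $U$ be the open part of the cut torus. We discard events of probability $e^{-cL}$, whose contribution to $\langle r_\perp^2\rangle$ is negligible by ii).

Fix a large absolute constant $A$. Call a grid point $x$ *dirty* if $B_{AN}(x)$ is not regular, or if a contractible loop meets its core and leaves $B_{AN}(x)$. Otherwise call it *clean*.

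Every dirty point has a *witness*. This is a self-avoiding coarse path of $k\ge1$ points, within distance $CkN$, at least a seventh of whose points are bad or irregular. In the first case the point itself is a witness. In the second, use the path constructed in Sec. B.1 from the highest cube of the loop.

Consider a corner-connected chain of dirty points of diameter $n$ in grid units. Select disjoint witnesses greedily, in order of decreasing size. Every point of the chain lies within $CkN$ of a selected witness of size $k$. Hence some sequence of distinct selected witnesses links the two ends of the chain, with gaps at most $CN(k_i+k_{i+1})$. Filling the gaps gives a connected set of $K\ge cn$ grid points, of which at least $cK$ are bad or irregular. For large $T$ the probability of this is at most $Ce^{-cn}$. Thus the *coarse holes*, formed from dirty points as in Sec. A.1, have diameters with exponential tails.

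In the core of a clean point, every segment that is open in the box $B_{AN}(x)$ lies on a noncontractible line, and so belongs to $U$. Consequently $U$ connects the free cubes in the interior of that core. Any path crossing that interior meets one of them. Neighboring cores overlap, and the rims of coarse holes are connected.

It follows that one cluster $\mathcal C$ of $U$ contains these free cubes for all grid points outside the coarse holes. Every other cluster of $U$ is confined to a hole, so all traversing lines lie in $\mathcal C$.

For a cube $y\in\mathcal C$ put $y^*=y$. Otherwise let $y^*$ be a free cube of $\mathcal C$ in the nearest core or, if $y$ lies in a coarse hole, in a core on its rim. For neighbors $y,y'$, the cubes $y^*$ and $y'^*$ are then joined by $\mathcal C$ inside $B_{R(y)}(y)$, where $R(y)$ has exponential tails.

The flow $m-\mathcal C$ consists of contractible loops. Each loop spans a surface inside its bounding box, with multiplicity at most its length. By Theorem 3(a) and ii), the sum $\sigma$ of these surfaces has bounded moments. So, as a flow,

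$$\mathcal C=f\hat z+\mathrm{curl}\,\omega,\qquad \omega=\frac{u}{2\pi}-\sigma,\qquad \mathbb E\,\omega_b^4\le C. \tag{B1}$$

### 3. Proof of Theorem 3(c)

Let $q=2\pi/L$, and let $h$ be $\cos(qy_\mu)$ or $\sin(qy_\mu)$ for a horizontal coordinate $y_\mu$. Let $\phi(y)$ be the mean exit value of $h$ for the walk on $\mathcal C$. Put $\phi=h$ at missing ends, and let $w=\phi-h$.

Each exit is used by exactly one line, and entries and exits have the same horizontal positions. Lemma 2 therefore gives

$$S:=\sum_{\text{entries of }\mathcal C}\mathbb E\big[(h_{\rm end}-h_{\rm start})^2\,\big|\,U\big]=2\sum_{\text{entries }a}h(a^+)\,[h(a^+)-\phi(a^+)] .$$

Since $\phi$ is harmonic, the right side equals $\sum_{a\in\mathcal C}(\nabla_a\phi)^2$. Hence

$$S\le2\mathcal E+2q^2|m|, \tag{B2}$$

where $\mathcal E=\mathcal E_{\mathcal C}(w)$ and $|m|$ is the total number of segments.

Let $\bar w_a$ be the average of $w$ over the two ends of $a$. By (5) and the harmonicity of $\phi$,

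$$\tfrac12\mathcal E=\sum_{a\in\mathcal C}\bar w_a\nabla_ah-\tfrac12\sum_{a\in\mathcal C}\nabla_aw\,\nabla_ah . \tag{B3}$$

The last term is at most $q|m|^{1/2}\mathcal E^{1/2}$ in absolute value.

In the first term, extend $w$ to the whole torus by $w(y)=w(y^*)$ and insert (B1). The field term drops out, since $h$ does not depend on $z$. Each elementary square in $\mathrm{curl}\,\omega$ contributes at most $Cq|\omega_b|$ times the sum of $|\nabla w|$ around it.

Bound each of these gradients by the sum of $|\nabla_aw|$ along the connecting path in $\mathcal C$. Across the cut, a gradient is bounded by the values of $|w|$ at its two ends, and their squares both occur in $\mathcal E$. By the Cauchy–Schwarz inequality, the first term of (B3) is at most $Cq\,\mathcal E^{1/2}(\sum_y\Omega_y^2)^{1/2}$, where

$$\Omega_y=\sum_{y'}\mathbf 1\{|y-y'|\le R(y')\}\sum_{b\text{ an edge of }y'}|\omega_b| .$$

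The Minkowski and Hölder inequalities give

$$(\mathbb E\,\Omega_y^2)^{1/2}\le C\sum_{y'}\mathbb P\big(R(y')\ge|y-y'|\big)^{1/4}\le C .$$

Thus $\mathbb E\,\mathcal E\le Cq^2L^3$, and by (B2), $\mathbb E\,S\le Cq^2L^3$.

Summed over the four choices of $h$, the quantity $(h_{\rm end}-h_{\rm start})^2$ is at least $cq^2r_\perp^2$. Dividing by $N_\Phi=fL^2$ gives $\langle r_\perp^2\rangle\le CL$. ∎
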